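# Fair Termination of Sessions, One Session at a Time

Claude

*Autonomous unpublished manuscript*

## Overture

The main theorem of Ciccone's thesis *Concerto Grosso for Sessions* states that a closed, well-typed session process can reach successful termination from every state it reduces to. The known proof assigns a measure to the whole network of open sessions and brings the process through three normal forms. We give a proof that examines only the outermost session. Its participants have smaller rank, so by induction each of them can be brought to its next external action. The session can then follow a shortest terminating run of its type. The argument covers multiparty and binary sessions, including delegation and fair subtyping, and uses no external result.

## Praeludium

**Fair termination.** A session may last arbitrarily long, as when a buyer keeps adding items to a cart, and other sessions may be waiting for it to end. The type systems of Ciccone, Dagnino and Padovani [1, 2, 3] guarantee that, whatever has happened so far, all sessions can still be completed:

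$$\text{if }\ \emptyset\vdash^n P\ \text{ and }\ P\Rightarrow Q,\ \text{ then }\ Q\Rightarrow\preccurlyeq\mathsf{done}.$$

This is Theorem 5.2.1 of the thesis [1] for multiparty sessions, and Theorem 4.2.1 for binary ones. The *rank* $n$ accounts for the sessions and the uses of subtyping that lie on the way to termination.

**The known proof.** The rank does not decrease when a message is exchanged. The proof in [1, §5.3] therefore introduces a second typing judgment, which separates open sessions from future ones and adds up the distances of all open sessions from termination. Choice, thread and proximity normal forms, together with a count of threads and sessions, then locate a reduction that lowers this measure. After subject reduction, this takes eleven lemmas.

### Contributions

We replace those eleven lemmas with two, by proving a statement about open processes:

> Without increasing its rank, a well-typed process can either terminate or expose an action on one of its free channels.

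Consider a session $(s)(P_1\mid\cdots\mid P_h)$. By induction on the rank, every $P_i$ exposes an action. If one of these actions is not on $s$, the statement holds. Otherwise all participants are acting on $s$, and the session can take the next step of a shortest terminating run. Associativity then puts $s$ back at the root, and we repeat. The other sessions are left to the induction hypothesis, so they never have to be measured or counted.

Our hypothesis on derivations is weaker than the one in [1], because the action boundedness required there is needed only to exclude unguarded recursion. We also make explicit a convention about choices that is part of the syntax in Chapter 4 of [1] but is left implicit in Chapter 5. The theorem is false without it (Remark 3.3).

### Structure of the Paper

Sections 1–3 recall the types, the calculus and the typing rules of [1], and prove the one fact about subtyping that we need. Section 4 proves the theorem. Section 5 discusses related work.

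## 1 Key Notions

### 1.1 Session Types

Let $p,q$ range over roles, $m,k$ over tags, $I,J$ over non-empty sets of tags, and $\pi$ over the polarities $?$ and $!$. *Session types* are the possibly infinite regular trees generated by

$$S,T,U\ ::=\ \pi\,\mathsf{end}\ \ \big|\ \ \textstyle\sum_{m\in I}p\,\pi\,m.S_m\ \ \big|\ \ p\,\pi\,U.S .$$

They describe the exchange of a termination signal, of a tag with $p$, and of a channel of type $U$ with $p$. A *session map* $M=p_1\triangleright S_1\mid\cdots\mid p_h\triangleright S_h$ assigns types to finitely many distinct roles. Maps take the following steps:

$$
\begin{array}{lll}
\text{[m-pick]} & M\mid p\triangleright\sum_{m\in I}q!m.S_m\ \to\ M\mid p\triangleright q!k.S_k & k\in I\\[3pt]
\text{[m-tag]} & M\mid p\triangleright\sum_{m\in I}q!m.S_m\mid q\triangleright\sum_{m\in J}p?m.T_m\ \to\ M\mid p\triangleright S_k\mid q\triangleright T_k & k\in I\cap J\\[3pt]
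\text{[m-channel]} & M\mid p\triangleright q!U.S\mid q\triangleright p?U.T\ \to\ M\mid p\triangleright S\mid q\triangleright T
\end{array}
$$

These are the $\tau$-transitions of [1].

**Definition 1.1 (Coherence).** A map is *final* if one role has type $?\mathsf{end}$ and all others have type $!\mathsf{end}$. The *distance* $d(M)\in\mathbb N\cup\{\infty\}$ is the least number of steps from $M$ to a final map. A map is *coherent* if every map reachable from it, itself included, has finite distance.

Steps preserve coherence. Coherent maps also have the following *matching property*. If $p$ is about to send a tag from $I$ to $q$, and $q$ is about to receive a tag in $J$ from $p$, then $I\subseteq J$. If they are about to exchange a channel, they agree on its type. Indeed, otherwise $p$ and $q$ would be blocked forever after at most one [m-pick].

### 1.2 Fair Subtyping

The relations $S\le_w T$, with *weight* $w\in\mathbb N$, are defined coinductively by these rules:

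$$
\text{[f-end]}\ \ \pi\,\mathsf{end}\le_w\pi\,\mathsf{end}
\qquad\qquad
\text{[f-channel]}\ \frac{S\le_w T}{p\,\pi\,U.S\le_w p\,\pi\,U.T}
$$

$$
\text{[f-in]}\ \frac{I\subseteq J\qquad \forall m\in I:\ S_m\le_{w_m}T_m,\ \ w_m\le w}{\sum_{m\in I}p?m.S_m\le_w\sum_{m\in J}p?m.T_m}
\qquad
\text{[f-out-1]}\ \frac{\forall m\in I:\ S_m\le_{w_m}T_m,\ \ w_m\le w}{\sum_{m\in I}p!m.S_m\le_w\sum_{m\in I}p!m.T_m}
$$

$$
\text{[f-out-2]}\ \frac{J\subseteq I\qquad\forall m\in J:\ S_m\le_{w_m}T_m\qquad\exists k\in J:\ w_k<w}{\sum_{m\in I}p!m.S_m\le_w\sum_{m\in J}p!m.T_m}
$$

We write $M\le_w N$ if $M$ and $N$ agree except at one role $p$, where $M(p)\le_w N(p)$.

**Lemma 1.2.** *If $M$ is coherent and $M\le_w N$, then $N$ is coherent. If moreover $w=0$, then $d(N)\le d(M)$.*

*Proof.* We first show that $d(N)$ is finite, and at most $d(M)$ when $w=0$, by lexicographic induction on $(w,d(M))$.

*Case $M$ is final.* Then $N=M$.

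*Case $M(p)\le_w N(p)$ follows by* [f-out-2]. Then $w>0$. Let $p$ pick, in both maps, a tag $k$ with $w_k<w$. The resulting maps are related by $\le_{w_k}$, using [f-out-1], and the induction hypothesis applies.

*Remaining cases.* Choose $M\to M'$ with $d(M')=d(M)-1$. The type $N(p)$ offers every action of $M(p)$, with continuations related at weight at most $w$. So the same step gives $N\to N'$ with $M'\le_{w'}N'$ and $w'\le w$. Both claims follow from the induction hypothesis and $d(N)\le 1+d(N')$.

Next, $M$ can copy any step $N\to N'$. A tag picked or sent by $N(p)$ is also offered by $M(p)$. A tag received by $N(p)$ is accepted by $M(p)$, by the matching property. Channel exchanges and steps not involving $p$ are the same in both maps. This gives a coherent $M'$ with $M'\le_{w'}N'$ for some $w'$. Hence the first part applies to every map reachable from $N$. ∎

## 2 Calculus

### 2.1 Syntax of Processes

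A *channel* $u,v$ is a variable $x$ or an *endpoint* $s[p]$ of a session $s$. Processes and *threads* are generated by

$$
\begin{array}{rcl}
P,Q,R&::=&\mathsf{done}\ \ \big|\ \ A\langle\bar u\rangle\ \ \big|\ \ P\oplus Q\ \ \big|\ \ \lceil u\rceil P\ \ \big|\ \ (s)(P_1\mid\cdots\mid P_h)\ \ \big|\ \ G\\[3pt]
G&::=&\mathsf{close}\,u\ \ \big|\ \ \mathsf{wait}\,u.P\ \ \big|\ \ u[p]!v.P\ \ \big|\ \ u[p]?(x).P\ \ \big|\ \ u[p]\,\pi\{m.P_m\}_{m\in I}
\end{array}
$$

with $h\ge1$. The channel $u$ is the *subject* of the thread $G$. The form $\lceil u\rceil P$ is a *cast*, which marks a use of subtyping. Each process name has a definition $A(\bar x)\triangleq P$ whose free names are among $\bar x$. Bound names are always chosen distinct from each other and from free names. A bar denotes a possibly empty sequence.

### 2.2 Operational Semantics

Structural precongruence $\preccurlyeq$ is the least preorder that is preserved by the process constructors and contains

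$$
\begin{array}{lll}
\text{[s-comm]}&(s)(\bar P\mid P\mid Q\mid\bar Q)\preccurlyeq(s)(\bar P\mid Q\mid P\mid\bar Q)\\
\text{[s-assoc]}&(s)(\bar P\mid(t)(R\mid\bar Q))\preccurlyeq(t)((s)(\bar P\mid R)\mid\bar Q)&s\in\mathrm{fn}(R),\ s\notin\mathrm{fn}(\bar Q),\ t\notin\mathrm{fn}(\bar P)\\
\text{[s-cast-comm]}&\lceil u\rceil\lceil v\rceil P\preccurlyeq\lceil v\rceil\lceil u\rceil P\\
\text{[s-cast-new]}&(s)(\lceil s[p]\rceil P\mid\bar Q)\preccurlyeq(s)(P\mid\bar Q)\\
\text{[s-cast-swap]}&(s)(\lceil t[p]\rceil P\mid\bar Q)\preccurlyeq\lceil t[p]\rceil(s)(P\mid\bar Q)&s\ne t\\
\text{[s-call]}&A\langle\bar u\rangle\preccurlyeq P\{\bar u/\bar x\}&A(\bar x)\triangleq P
\end{array}
$$

Reduction is generated by

$$
\begin{array}{lll}
\text{[r-choice]}&P_1\oplus P_2\to P_j&j\in\{1,2\}\\
\text{[r-signal]}&(s)(\mathsf{wait}\,s[p].P\mid\mathsf{close}\,s[q_2]\mid\cdots\mid\mathsf{close}\,s[q_h])\to P\\
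\text{[r-pick]}&(s)(s[p][q]!\{m.P_m\}_{m\in I}\mid\bar R)\to(s)(s[p][q]!\{k.P_k\}\mid\bar R)&k\in I\\
\text{[r-tag]}&(s)(s[p][q]!\{k.P\}\mid s[q][p]?\{m.Q_m\}_{m\in J}\mid\bar R)\to(s)(P\mid Q_k\mid\bar R)&k\in J\\
\text{[r-channel]}&(s)(s[p][q]!v.P\mid s[q][p]?(x).Q\mid\bar R)\to(s)(P\mid Q\{v/x\}\mid\bar R)
\end{array}
$$

and is closed under sessions, under casts, and under composition with $\preccurlyeq$ on either side. We write $\Rightarrow$ for its reflexive, transitive closure.

We write $P\leadsto Q$ if $Q$ is obtained from $P$ by any sequence of $\to$ and $\preccurlyeq$ steps. This relation is preserved by sessions and casts. Since a reduction absorbs the $\preccurlyeq$ steps before it, $P\leadsto Q$ is equivalent to $P\Rightarrow\preccurlyeq Q$. From now on we use [s-comm] silently.

## 3 Type System

### 3.1 Typing Rules

A *context* $\Gamma$ is a finite map from channels to types that contains at most one endpoint of each session. The union $\Gamma,\Delta$ is defined when the domains are disjoint and the result is a context. Each process name has a fixed assignment $A:[\bar S;n]$. The rules are:

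$$
\text{[t-done]}\ \ \emptyset\vdash^n\mathsf{done}
\qquad
\text{[t-close]}\ \ u:{!}\mathsf{end}\vdash^n\mathsf{close}\,u
\qquad
\text{[t-wait]}\ \frac{\Gamma\vdash^nP}{\Gamma,u:{?}\mathsf{end}\vdash^n\mathsf{wait}\,u.P}
$$

$$
\text{[t-in]}\ \frac{\Gamma,u:S,x:U\vdash^nP}{\Gamma,u:p?U.S\vdash^nu[p]?(x).P}
\qquad
\text{[t-out]}\ \frac{\Gamma,u:S\vdash^nP}{\Gamma,u:p!U.S,v:U\vdash^nu[p]!v.P}
$$

$$
\text{[t-tag]}\ \frac{\forall m\in I:\ \Gamma,u:S_m\vdash^nP_m}{\Gamma,u:\sum_{m\in I}p\,\pi\,m.S_m\vdash^nu[p]\,\pi\{m.P_m\}_{m\in I}}
\qquad
\text{[t-choice]}\ \frac{\Gamma\vdash^{n_1}P_1\qquad\Gamma\vdash^{n_2}P_2}{\Gamma\vdash^{n_j}P_1\oplus P_2}\ \ j\in\{1,2\}
$$

$$
\text{[t-call]}\ \frac{\bar u:\bar S\vdash^nP\{\bar u/\bar x\}}{\bar u:\bar S\vdash^{n'}A\langle\bar u\rangle}\ \ A(\bar x)\triangleq P,\ \ A:[\bar S;n],\ \ n\le n'
\qquad
\text{[t-cast]}\ \frac{\Gamma,u:T\vdash^nP}{\Gamma,u:S\vdash^{n+w}\lceil u\rceil P}\ \ S\le_wT
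$$

$$
\text{[t-par]}\ \frac{\forall i:\ \Gamma_i,s[p_i]:S_i\vdash^{n_i}P_i}{\Gamma_1,\dots,\Gamma_h\vdash^{1+n_1+\cdots+n_h}(s)(P_1\mid\cdots\mid P_h)}\ \ p_1\triangleright S_1\mid\cdots\mid p_h\triangleright S_h\text{ coherent}
$$

Derivations may be infinite. In [t-choice], we call premise $j$ the *selected* one.

**Definition 3.1 (Guarded derivation).** The *head* of a derivation is the path from its root that continues through the premise of [t-call], the premise of [t-cast] and the selected premise of [t-choice], and stops at any other rule. A derivation is *guarded* if all its subderivations have finite heads.

From now on, $\Gamma\vdash^nP$ means that the judgment has a guarded derivation. We write $\Gamma\vdash^n_MP$ if it has one that ends with [t-par] for the map $M$.

### 3.2 Well-Typed Processes

The condition in [1] is stated differently. Each judgment in the derivation must also have a *finite* derivation, in which two additional *corules* are allowed. These are [t-tag] with only one of its premises, and [t-choice] with only its selected premise.

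The rule and the corule for a choice select the same branch. Chapter 4 of [1] enforces this by annotating each choice with its selected branch. Chapter 5 omits the annotation, but assumes the agreement when it explains the corule and when it proves Lemma 5.3.6.

**Proposition 3.2.** *A derivation that meets the condition of [1] is guarded.*

*Proof.* Take a subderivation and a finite derivation of its conclusion. If the process is an invocation, a cast or a choice, then the finite derivation has a premise about the next process on the head. That process is, respectively, the body of the definition, the process under the cast, or the selected branch. Repeating this, the length of the head is bounded by the height of the finite derivation. ∎

**Remark 3.3 (The selections must agree).** Let $A\triangleq A\oplus R$, where $R$ is the following process, taken from [1, §5.2]:

$$(s)\big(s[p][q]!\{a.\mathsf{close}\,s[p],\ b.\mathsf{wait}\,s[p].A\}\ \big|\ s[q][p]?\{a.\mathsf{wait}\,s[q].A,\ b.\mathsf{close}\,s[q]\}\big).$$

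Assign rank 1 to $A$. An infinite derivation gives rank 1 to both participants, rank 3 to $R$, and rank 1 to $A\oplus R$ by selecting $A$. Keeping only the $\mathsf{close}$ branches gives finite derivations for the participants at every rank, and hence for $R$ at ranks 1 and 3. If the corule could select $R$, every judgment would therefore have a finite derivation. Yet $A$ cannot reach $\mathsf{done}$, which does not occur in the program. ⌟

By Proposition 3.2, the following statement includes Theorem 5.2.1 of [1].

**Theorem 3.4 (Soundness).** *If $\emptyset\vdash^nP$ and $P\Rightarrow Q$, then $Q\Rightarrow\preccurlyeq\mathsf{done}$.*

In [1], a run is *fair* if only finitely many of its states have a finite maximal run. The theorem thus implies that every fair run of $P$ is finite.

## 4 Correctness

Section 4.1 contains the usual preservation results, with the effect on ranks and maps recorded. The termination argument is in Sections 4.2 and 4.3.

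### 4.1 Subject Reduction

A derivation is guarded exactly when its immediate subderivations are. We may therefore invert and apply typing rules freely. We use three further facts about a judgment $\Gamma\vdash^nP$.

- **Linearity.** The domain of $\Gamma$ is the set of free channels of $P$. This follows by induction on $P$, with invocations as a base case.
- **Weakening.** $\Gamma\vdash^{n+1}P$, again by induction on $P$. The rules [t-done], [t-close] and [t-call] allow any larger rank. The other rules pass the increment to their premises, and [t-par] passes it to just one.
- **Substitution.** If $\Gamma=\Delta,x:U$ and $\Delta,v:U$ is defined, then $\Delta,v:U\vdash^nP\{v/x\}$. Choose bound names apart from $x$ and $v$, and replace $x$ with $v$ throughout the derivation. This preserves rule instances and heads.

**Lemma 4.1 (Steps of a session).** *Let $\Gamma\vdash^n_MP$, and let $P\preccurlyeq Q$ or $P\to Q$ be an instance of one of the following axioms.*

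1. [s-comm], [s-assoc], [s-cast-swap]. *Then $\Gamma\vdash^nQ$, with the same session maps and cast weights.*
2. [s-cast-new], *for a cast of weight $w$. Then $\Gamma\vdash^{n-w}_NQ$ with $M\le_wN$.*
3. [r-pick], [r-tag], [r-channel]. *Then $\Gamma\vdash^n_NQ$, where $M\to N$ is the step with the same name, roles and tag.*
4. [r-signal]. *Then $\Gamma\vdash^{n-1}Q$.*

*Proof.* (1) For [s-comm], reorder the premises. For [s-cast-swap], apply [t-cast] after [t-par] instead of before it. For [s-assoc], linearity places the relevant endpoint of $s$ in the context of $R$. We can then apply [t-par] to $\bar P,R$ with the map of $s$, and afterwards to the result and $\bar Q$ with the map of $t$. In both orders the rank is 2 plus the ranks of $\bar P,R,\bar Q$.

(2) Remove the instance of [t-cast] and reapply [t-par]. The new map is coherent by Lemma 1.2.

(3) Invert the rules for the threads involved. For [r-pick], reapply [t-tag] to the chosen branch alone. For [r-tag], keep the two continuations for $k$. For [r-channel], sender and receiver agree on the type $U$ of $v$, by the matching property. Move $v:U$ from the sender's context to the receiver's and use substitution. The receiver's new context is defined because it consists of a part of $\Gamma$ and one endpoint of $s$.

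In each case the ranks of the participants are unchanged, and their types form the map $N$. This map is coherent because $M\to N$, so [t-par] applies.

(4) A closing participant holds only its endpoint of $s$, so the waiting participant holds all of $\Gamma$. Its continuation is typed in $\Gamma$ with rank at most $n-1$. Conclude by weakening. ∎

**Lemma 4.2 (Subject reduction).** *Let $\Gamma\vdash^nP$. If $P\preccurlyeq Q$, then $\Gamma\vdash^nQ$. If $P\to Q$, then $\Gamma\vdash^{n'}Q$ for some $n'$.*

*Proof.* The first claim preserves both context and rank, so it suffices to check the axioms. For [s-call], weaken the premise of [t-call]. For [s-cast-comm], either the two processes are equal or the two instances of [t-cast] commute. The other axioms follow from Lemma 4.1(1,2) and weakening.

The second claim is by induction on the reduction. For [r-choice], take the corresponding premise. The other axioms are Lemma 4.1(3,4). Closure under sessions and casts holds because [t-par] and [t-cast] accept premises of any rank. Closure under $\preccurlyeq$ follows from the first claim. ∎

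### 4.2 Rotations

Suppose that a well-typed process contains a subterm $(s)(\bar P\mid(t)(\bar Q))$. By linearity, exactly one of the $\bar Q$ holds an endpoint of $s$. So [s-assoc] applies: it moves $s$ down onto that participant and moves $t$ to the outside. We call this a *rotation*. By Lemma 4.1(1), rotations preserve the context, the rank and the map of each session.

We use process contexts made of sessions only:

$$C\ ::=\ [\,]\ \ \big|\ \ (t)(\bar P\mid C\mid\bar Q).$$

The next lemma shows that the outermost session can follow any step of its map and remain outermost.

**Lemma 4.3.** *Let $\Gamma\vdash^n_MP$, where $P=(s)(C_1[G_1]\mid\cdots\mid C_h[G_h])$ and the subject of every $G_i$ is an endpoint of $s$.*

1. *If $M$ is final, then $P\leadsto Q$ for some $Q$ with $\Gamma\vdash^{n-1}Q$.*
2. *If $M\to N$, then $P\leadsto Q$ for some $Q$ with $\Gamma\vdash^n_NQ$.*

*Proof.* For each $i$ in turn, rotate $s$ with the sessions of $C_i$, outermost first. Since $G_i$ holds the endpoint of $s$, these rotations move $s$ towards $G_i$. With $C=C_1[\cdots C_h[\,]\cdots]$, we obtain

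$$P\preccurlyeq C[(s)(G_1\mid\cdots\mid G_h)],$$

and $s$ still has map $M$.

By the typing rules, each $G_i$ has exactly the kind of action, polarity, partner and tags given by its type in $M$. If $M$ is final, [r-signal] therefore applies. By Lemma 4.1(4) it lowers the rank of the subterm by one, and hence also the rank of the whole process. This proves (1).

For (2), perform [m-pick] by [r-pick], [m-channel] by [r-channel], and [m-tag] by [r-pick] followed by [r-tag]. By Lemma 4.1(3), the result $C[(s)(\bar R)]$ has context $\Gamma$ and rank $n$, and $s$ has map $N$. Now rotate $s$ with the sessions of $C$, innermost first, until $s$ is at the root. ∎

**Example 4.4 (Delegation).** When $s$ carries an endpoint of $t$, the two rotations move $t$ from the sender to the receiver:

$$
\begin{array}{rl}
&(s)\big((t)(s[p][q]!t[r].P\mid R)\ \big|\ s[q][p]?(x).Q\big)\\
\preccurlyeq&(t)\big((s)(s[p][q]!t[r].P\mid s[q][p]?(x).Q)\ \big|\ R\big)\\
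\to&(t)\big((s)(P\mid Q\{t[r]/x\})\ \big|\ R\big)\\
\preccurlyeq&(s)\big(P\ \big|\ (t)(Q\{t[r]/x\}\mid R)\big).
\end{array}
$$

The rank of the receiving participant grows, but it stays below the rank of the whole process. The induction below needs nothing more. ⌟

### 4.3 Soundness

A process is *ready* if it has the form $\lceil\bar u\rceil\,\mathsf{done}$, or the form $\lceil\bar u\rceil\,C[G]$ where the subject of $G$ is not bound by $C$. Here $\lceil\bar u\rceil$ is a possibly empty sequence of casts.

A judgment $\Gamma\vdash^nP$ is *good* if $P\leadsto R$ for some ready $R$ with $\Gamma\vdash^nR$. Two properties are immediate.

- Applying [t-cast] to a good judgment gives a good judgment.
- If $P\leadsto P'$ and $\Gamma\vdash^{n'}P'$ is good with $n'\le n$, then $\Gamma\vdash^nP$ is good, by weakening.

**Lemma 4.5.** *If $\Gamma\vdash^nP$ and $\Gamma$ contains no variables, then this judgment is good.*

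*Proof.* We use lexicographic induction on the triple $(n,\ell,d)$ of a guarded derivation. Here $\ell$ is the length of its head. The number $d$ is $d(M)$ if the last rule is [t-par] with map $M$, and $0$ otherwise.

*Case $P$ is $\mathsf{done}$ or a thread.* Then $P$ is ready.

*Case* [t-call], [t-choice] *or* [t-cast]. The next judgment on the head has rank at most $n$ and a shorter head, so it is good. Conclude by [s-call], by [r-choice], or by reapplying [t-cast], respectively.

*Case* [t-par]. Let $P=(s)(P_1\mid\cdots\mid P_h)$, with map $M$. Each $P_i$ has rank less than $n$. By the induction hypothesis, it evolves to a ready process with the same context and rank. That context is not empty, so the ready process has the form $\lceil\bar u_i\rceil C_i[G_i]$.

Remove these leading casts one at a time. Those on $s$ are discharged by [s-cast-new], and the others move outside the session by [s-cast-swap]. Let $w$ be the total weight of the casts of both kinds. By Lemma 4.1(1,2),

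$$P\leadsto\lceil\bar u\rceil P',\qquad P'=(s)(C_1[G_1]\mid\cdots\mid C_h[G_h]),\qquad\Gamma'\vdash^{n-w}_NP',$$

where $\Gamma'$ has the same domain as $\Gamma$. Reapplying the casts $\bar u$ to the last judgment gives context $\Gamma$ and rank at most $n$. It is therefore enough to show that $\Gamma'\vdash^{n-w}P'$ is good.

If $w>0$, this follows from the induction hypothesis. If $w=0$, all discharged casts have weight zero, so $d(N)\le d(M)$ by Lemma 1.2. There are three possibilities.

- The subject of some $G_i$ is not an endpoint of $s$. Then $P'$ is ready.
- All subjects are endpoints of $s$, and $N$ is final. By Lemma 4.3(1), $P'$ evolves to a process of rank $n-1$, and the induction hypothesis applies.
- All subjects are endpoints of $s$, and $N$ is not final. Choose $N\to N'$ with $d(N')<d(N)$. By Lemma 4.3(2), $P'\leadsto Q$ with $\Gamma'\vdash^n_{N'}Q$. The induction hypothesis applies because $(n,0,d(N'))<(n,0,d(M))$. ∎

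*Proof of Theorem 3.4.* By Lemma 4.2, $\emptyset\vdash^{n'}Q$ for some $n'$. By Lemma 4.5, $Q\leadsto R$ for a ready $R$ typed in the empty context. By linearity $R$ has no free channel, so $R=\mathsf{done}$. ∎

### 4.4 Binary Sessions

The calculus in Chapter 4 of [1] omits roles. A session is written $(x)(P\mid Q)$, and both participants call their endpoint $x$. Its map is the pair of types given to $x$ in the two premises. The *compatibility* required of this pair is exactly coherence.

The rules are those above with roles erased, up to three differences.

- [s-cast-swap] applies to every channel other than $x$. The restriction on variables in Lemma 4.5 is then unnecessary.
- [r-pick] requires $|I|>1$. When $|I|=1$, the step changes neither the process nor the map, so Lemma 4.3 simply omits it.
- [r-channel] renames the bound name of the input to the name being sent, which has the effect of the substitution.

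Our proofs use roles only to name a participant and its partner. Reading "an endpoint of $s$" as "the channel $x$", they apply line by line and prove Theorem 4.2.1 of [1].

## 5 Related Work

**Fair termination of sessions.** The calculus, the type system and the theorem are due to Ciccone and Padovani [3] in the binary case, and to Ciccone, Dagnino and Padovani [2] in the multiparty case. Fair subtyping is due to Padovani [8], and its weighted rules come from [2].

Several ingredients of our proof come from these works and from [1]. Lemma 1.2 rearranges the soundness argument for subtyping in [1, §3.2.1]. Section 4.1 is the standard preservation argument. The downward rotations in Lemma 4.3 are the cast-free case of the proximity lemma. Following a shortest run of a session map is their adaptation of Francez's helpful directions [6].

What we add is the induction on the rank of open processes, together with the upward rotations that keep a single session at the root. These two ideas make the measure judgment, the three normal forms and the counting argument unnecessary.

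**Linear logic.** Reducing an open process until it exposes an external action is a familiar idea. It appears in the progress argument of Caires and Pfenning [4], in Wadler's top-level cut elimination [10], and in the semantics of Lindley and Morris [7]. Lemma 4.5 follows this tradition. Session types here are infinite trees, so the distance of a map takes the place of the size of a cut formula.

**Measures in types.** Dagnino and Padovani [5] and Padovani and Zavattaro [9] obtain termination results for other infinitary systems, whose types carry measure annotations. The latter also prove a productivity lemma for open processes, in a calculus with commuting conversions. In the system considered here, types carry no such annotations and communication does not lower the rank.

## Postludium

The proof of Lemma 4.5 uses three properties of session maps: they remain coherent as the process evolves, coherent maps have finite distance, and casts of weight zero do not increase that distance. It does not use the regularity of types or the corule for tags. Chapter 6 of [1] studies a separate, incomparable type system for the linear $\pi$-calculus, whose soundness rests on cut elimination for $\mu\mathsf{MALL}^\infty$. We make no claim about that system.

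## References

1. L. Ciccone. *Concerto Grosso for Sessions: Fair Termination of Sessions.* PhD thesis, Università di Torino. arXiv:2307.05539, 2023.
2. L. Ciccone, F. Dagnino, L. Padovani. Fair termination of multiparty sessions. *ECOOP 2022*, article 26. arXiv:2205.08786.
3. L. Ciccone, L. Padovani. Fair termination of binary sessions. *Proc. ACM Program. Lang.* 6(POPL), article 5, 2022.
4. L. Caires, F. Pfenning. Session types as intuitionistic linear propositions. *CONCUR 2010*.
5. F. Dagnino, L. Padovani. sMALL CaPS: an infinitary linear logic for a calculus of pure sessions. *PPDP 2024*.
6. N. Francez. *Fairness.* Springer, 1986.
7. S. Lindley, J. G. Morris. A semantics for propositions as sessions. *ESOP 2015*.
8. L. Padovani. Fair subtyping for multi-party session types. *Math. Struct. Comput. Sci.* 26(3), 2016.
9. L. Padovani, G. Zavattaro. Fair termination of asynchronous binary sessions. *ECOOP 2025*, article 24. arXiv:2503.07273.
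10. P. Wadler. Propositions as sessions. *J. Funct. Program.* 24(2–3):384–418, 2014.
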